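# Fifteen-nodal quartics and the Igusa quartic: a proof by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilov and Dolgachev proved that every quartic surface with 15 nodes is a hyperplane section of the Castelnuovo–Richmond–Igusa quartic, and Dolgachev deduced that the moduli space of these surfaces is a rational fourfold. We give a short elementary proof of both statements, with no genericity assumption. It rests on the genus formula for plane curves and on one identity: the Igusa quartic is a binary quadratic form plus its own discriminant.

## 1. Introduction

We work over $\mathbb C$. A *node* is an ordinary double point. A quartic surface is *15-nodal* if it has 15 nodes and no other singular point. The Castelnuovo–Richmond–Igusa quartic is
$$\mathcal I=\Big\{4\sum w_i^4=\big(\sum w_i^2\big)^2\Big\}\ \subset\ \mathbb P^4=\{w_1+\dots+w_6=0\}\subset\mathbb P^5 .$$
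The group $S_6$ acts on it by permuting coordinates. We write a hyperplane $H\subset\mathbb P^4$ as $\sum h_iw_i=0$ with $\sum h_i=0$, and put $X_H=\mathcal I\cap H$.

As in [D, §6.3], the moduli space $\mathcal M$ is the reduced locally closed subvariety of $|\mathcal O_{\mathbb P^3}(4)|/\!/\mathrm{SL}_4$ whose points are the projective equivalence classes of 15-nodal quartics.

**Theorem A.** *Let $X\subset\mathbb P^3$ be a quartic surface with finitely many singular points. Suppose that there are at least 15 of them and that at least one is a node. Then $X$ is projectively equivalent to a hyperplane section of $\mathcal I$. In particular, this holds for every 15-nodal quartic.*

**Theorem B.** *Let $U$ be the set of hyperplanes $H$ for which $X_H$ is 15-nodal.*

1. *$U$ is the open set $\big(\sum h_i^3\big)\prod_{i<j}(h_i+h_j)\neq0$.*
2. *For $H,H'\in U$, every projective isomorphism $H\to H'$ taking $X_H$ to $X_{H'}$ is the restriction of an element of $S_6$.*
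3. *The map $H\mapsto X_H$ induces a bijective morphism $U/S_6\to\mathcal M$. Hence $\mathcal M$ is an irreducible rational fourfold.*

### Earlier work

The study of a nodal quartic through the sextic branch curve of the projection from a node is classical; see Cayley [Cay], who builds on Kummer's work, and Jessop [J]. For 15 nodes they take the sextic to have 14 double points, so that it consists of four lines and a conic, and they derive equations for the surface. The connection with $\mathcal I$ goes back to Baker [B]. A modern proof that a *general* 15-nodal quartic is a section of $\mathcal I$ is in [RRS].

I know of two proofs of the statement for *every* 15-nodal quartic.

* Avilov [A] passes to the double solid branched along $X$. By Prokhorov's classification [P, Theorem 8.1], it has a small resolution which is a divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$ blown up at four points. He embeds this in the small resolution of the Coble fourfold constructed in [CKS]. He also proves the case $H=H'$ of Theorem B(2).
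* Dolgachev [D, §6.2, (30)] uses linear systems on the K3 resolution of $X$ to construct a sextic model in $\mathbb P^4$. He places this model on a ten-nodal cubic, invokes the uniqueness of the Segre cubic and its duality with $\mathcal I$, and finishes with a computation in the Picard group. The rationality of $\mathcal M$ is [D, §6.3, (32)].

The irreducibility of $\mathcal M$ also follows from Catanese's classification of nodal quartics [Cat], which uses binary codes, lattice theory and the Torelli theorem.

### What is new

The contribution is the proof. It uses no threefold classification, K3 surfaces, codes or Segre cubic, and none of the results above. We keep the classical projection from a node, and then take two steps.

* A count of $\delta$-invariants shows that the branch sextic contains four tangent lines of a fixed conic. The count covers degenerate projections without separate cases. This is necessary: §6 gives a 15-nodal quartic whose branch sextic is not nodal, whichever node one projects from.
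* Given these four lines, two divisibility arguments turn the equation of $X$ into the equation of $\mathcal I$.

Theorem B(2), the key point for rationality, then follows by comparing three coefficients.

We use two textbook facts about a reduced plane curve $\Gamma$ of degree $d$ with $r$ irreducible components. First, $\delta_p(\Gamma)\geq1$ at every singular point $p$, with equality only at nodes and ordinary cusps. Second, the genus formula gives
$$\sum_p\delta_p(\Gamma)\ \le\ \binom{d-1}{2}+r-1. \tag{1}$$

## 2. The equation of the Igusa quartic

Consider the following binary quadratic form in $u,v$ and its discriminant:
$$Q(u,v)=x^2u^2+(x^2+y^2-z^2)uv+y^2v^2,$$
$$D=(x^2+y^2-z^2)^2-4x^2y^2=(x+y+z)(x+y-z)(x-y+z)(x-y-z).$$
Define coordinates $x,y,z,u,v$ on $\mathbb P^4$ by
$$w=(a+x,\ a-x,\ b+y,\ b-y,\ c+z,\ c-z),\qquad a+b+c=0,$$
$$u=2(a-c),\qquad v=2(c-b).$$
In these coordinates
$$\mathcal I=\{Q(u,v)+D=0\}. \tag{2}$$

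To check this, put $\rho=a^2+b^2+c^2$. Since $a+b+c=0$, we have $2(a^4+b^4+c^4)=\rho^2$ and $12a^2-2\rho=4(a-b)(a-c)$, and similarly for $b$ and $c$. Therefore
$$\begin{aligned}\sum w_i^4-\tfrac14\Big(\sum w_i^2\Big)^2&=(12a^2-2\rho)x^2+(12b^2-2\rho)y^2+(12c^2-2\rho)z^2+D\\&=u(u+v)x^2+v(u+v)y^2-uvz^2+D\\&=Q(u,v)+D.\end{aligned}$$
Equation (2) is a rearrangement of the classical form $\sum_{i=1}^3\sqrt{x_ix_i'}=0$, $\sum(x_i+x_i')=0$ of this quartic; compare [B].

For $s\in\mathbb C$ put
$$A_s=(1+s)x^2+s(1+s)y^2-sz^2,\qquad E_s=x^2+(1+2s)y^2-z^2 .$$
The substitution $(u,v)=(t,st+m)$ has determinant 1, so it preserves the discriminant of $Q$. Thus
$$Q(t,st+m)=A_st^2+E_s\,mt+y^2m^2,\qquad E_s^2-4A_sy^2=D. \tag{3}$$

We also need the following observation.

> $(*)$ The smooth conics tangent to the four lines $D=0$ are the conics $A_s=0$ with $s\ne0,-1$.

Indeed, their duals are the smooth conics through the four points $(1:\pm1:\pm1)$. These are $s\xi^2+\eta^2-(1+s)\zeta^2=0$ with $s\neq0,-1$. Inverting the diagonal matrix gives $A_s$ up to a scalar.

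For such $s$ the form $A_s$ is irreducible. Hence it does not divide $D$, and by (3) it does not divide $E_s$.

## 3. Projection from a node

Let $X=\{F=0\}$ be a quartic with a node at $P=(0:0:0:1)$. Write
$$F=F_2t^2+F_3t+F_4,\qquad B=F_3^2-4F_2F_4,$$
where $F_i\in\mathbb C[x,y,z]$ is homogeneous of degree $i$. The conic $K=\{F_2=0\}\subset\mathbb P^2$ is smooth. We also write $B$ for the sextic curve $B=0$. For $p\in\mathbb P^2$, let $k(p)$ be the number of singular points of $X\setminus\{P\}$ that project to $p$.

**Lemma 1.**

(a) *If $p\notin K$, then $k(p)=1$ when $B$ is singular at $p$, and $k(p)=0$ otherwise.*

(b) *If $X$ has finitely many singular points, then $B$ is nonzero and reduced.*

(c) *If $B$ is nonzero and reduced, then $k(p)\le\delta_p(B)$ for every $p$.*

*Proof.* (a) This follows from $4F_2F=(2F_2t+F_3)^2-B$.

(b) By (a), $B$ is nonzero and has no multiple component other than possibly $K$. If $F_2^2\mid B$, then $F_2\mid F_3$, and then $F_2\mid F_4$. In that case $F$ is reducible and $X$ is singular along a curve, a contradiction.

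(c) By (a) we may assume $p\in K$. Work in an affine chart of $\mathbb P^2$ around $p$. The point $(p,t)$ is singular on $X$ exactly when
$$F_3(p)=F_4(p)=0\quad\text{and}\quad t^2\,dF_2+t\,dF_3+dF_4=0\ \text{ at }p .$$
Since $dF_2\ne0$ at $p$, we have $k(p)\le2$. If $k(p)\geq1$, then $F_2,F_3,F_4$ all vanish at $p$, so $B$ is singular there and $\delta_p(B)\ge1$.

Suppose there are two solutions $t_1\neq t_2$. Then $dF_3=-(t_1+t_2)\,dF_2$ and $dF_4=t_1t_2\,dF_2$ at $p$. Choose local coordinates $\xi,\eta$ at $p$ with $\eta=F_2$. All three $F_i$ lie in the ideal $(\eta,\xi^2)$, so $B\in(\eta^2,\eta\xi^2,\xi^4)$. Such a singularity is neither a node nor an ordinary cusp, so $\delta_p(B)\ge2$. ∎

**Lemma 2.** *If $X$ has finitely many singular points, and at least 15, then $B$ contains four distinct lines tangent to $K$.*

*Proof.* Let $r$ be the number of components of the reduced sextic $B$. Lemma 1 and (1) give
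$$14\le\sum_p k(p)\le 9+r.$$
So $r\geq5$, and at least four components are lines.

Let $\ell$ be one of these lines, and let $\Pi$ be the plane through $P$ lying over $\ell$. Away from $\ell$, the curve $B$ coincides with a reduced quintic, whose $\delta$-invariants add up to at most 10 by (1). By Lemma 1(c), $\Pi$ contains at least $14-10=4$ singular points of $X$ other than $P$.

Suppose that $\ell$ is not tangent to $K$. Then $F_2|_\ell$ is squarefree. Since $F_3^2=4F_2F_4$ on $\ell$, there is a linear form $n$ with $F_3=2nF_2$ and $F_4=n^2F_2$ on $\ell$. Hence
$$F|_\Pi=F_2\cdot(t+n)^2 .$$
Apart from $P$, this plane curve is singular only along the line $t+n=0$. That line therefore contains four singular points of $X$. The partial derivatives of $F$ are cubics, so they vanish on the whole line. This contradicts the finiteness of the singular set. ∎

## 4. Proof of Theorem A

Project from a node and take the four lines of Lemma 2. No three tangents of a smooth conic are concurrent, so we may choose $x,y,z$ so that these lines are $D=0$. Then $B=DC$ for a quadratic form $C$. By $(*)$, after scaling $F$ we have $F_2=A_s$ for some $s\ne0,-1$. Write $A=A_s$ and $E=E_s$.

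**The coefficient $F_3$.** The ring $R=\mathbb C[x,y,z]/(A)$ of the quadric cone is an integrally closed graded domain, and $E\neq0$ in $R$. By (3), in $R$ we have
$$F_3^2=B=DC=E^2C .$$
So $F_3/E$ is integral over $R$, and hence is an element of $R$ of degree 1. That is, $F_3=Em+An$ for some linear forms $m,n$ in $x,y,z$. Replacing $t$ by $t-n/2$ changes neither $F_2$ nor $B$, and gives $F_3=Em$.

**The coefficient $F_4$.** By (3) again,
$$B=E^2m^2-4AF_4=Dm^2-4A\,(F_4-y^2m^2).$$
The quartic $D$ divides $B$ and is coprime to $A$. Hence $F_4-y^2m^2=\lambda D$ for a constant $\lambda$, and
$$F=At^2+Emt+y^2m^2+\lambda D=Q(t,st+m)+\lambda D .$$

We have $\lambda\neq0$, since otherwise $X$ would be singular along $t=m=0$. So $F/\lambda$ is the pullback of $Q+D$ under the linear embedding
$$\mathbb P^3\to\mathbb P^4,\qquad (x:y:z:t)\mapsto\Big(x:y:z:\frac{t}{\sqrt\lambda}:\frac{st+m}{\sqrt\lambda}\Big).$$
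By (2), this embedding identifies $X$ with a hyperplane section of $\mathcal I$. ∎

## 5. Proof of Theorem B

### Part 1: the 15-nodal sections

By (2), $\mathcal I$ is singular along the line
$$L=\{x=y=z=0\}=\{(a:a:b:b:c:c)\mid a+b+c=0\},$$
and hence along the 15 lines in its $S_6$-orbit. At a point of $L$, the quadratic part of the equation is $u(u+v)x^2+v(u+v)y^2-uvz^2$.

If $a,b,c$ are distinct, this form has rank 3, and the point lies on only one of the 15 lines. Otherwise the form has rank 1, and the point is a permutation of $(1:1:1:1:-2:-2)$. Call the points of this last orbit *special*.

A hyperplane $H$ contains a special point exactly when $h_i+h_j=0$ for some $i\ne j$. In that case $X_H$ has a singular point that is not a node, so $H\notin U$.

Now let $H$ contain no special point. It meets the 15 lines transversally in 15 distinct points, and these are nodes of $X_H$. Its equation can be written $v=su+m(x,y,z)$, with $s\neq0,-1$ and $m$ linear. In the coordinates $x,y,z,u$ on $H$, the surface $X_H$ is defined by
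$$F_{s,m}=A_su^2+E_s\,mu+y^2m^2+D. \tag{4}$$
By (3), the branch sextic of the projection from the node $H\cap L$ is
$$B=DC,\qquad C=m^2-4A_s. \tag{5}$$

We claim that $H\in U$ if and only if the conic $C$ is smooth.

* If $C$ is smooth, then $B$ is reduced with five components. Lemma 1(c) and (1) give $\sum k(p)\le14$. So $X_H$ has no singular points besides the 15 nodes already found.
* Suppose that $H\in U$ and $C$ is singular. By Lemma 1(b), $B$ consists of six distinct lines. All six are tangent to $K=\{A_s=0\}$, by $(*)$ and because $4A_s=m^2$ on $C$. Their 15 pairwise intersections are therefore distinct and lie off $K$. By Lemma 1(a), $X_H$ has at least 16 singular points, a contradiction.

To make this condition explicit, write $m=2(\alpha x+\beta y+\gamma z)$. The determinant of $C$ is a nonzero constant multiple of $s(1+s)\Delta$, where
$$\Delta=s\alpha^2+\beta^2-(1+s)\gamma^2-s(1+s).$$
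On the other hand, $su-v+m=\sum h_iw_i$ for
$$h=(s+\alpha,\ s-\alpha,\ 1+\beta,\ 1-\beta,\ -1-s+\gamma,\ -1-s-\gamma), \tag{6}$$
and $\sum h_i^3=6\Delta$. This proves part 1.

### Part 2: projective equivalences

Let $g:H\to H'$ take $X_H$ to $X_{H'}$. We are free to compose $g$ with elements of $S_6$, replacing $H'$ by its image. Every node of $X_{H'}$ lies on one of the 15 lines, so we may assume $g(H\cap L)=H'\cap L$.

Then $g$ induces a projectivity of the $(x:y:z)$-plane taking $DC$ to $DC'$, in the notation of (5). The conics $C$ and $C'$ are smooth, so this projectivity permutes the four lines $D=0$. At most 24 projectivities permute four lines in general position, and the signed permutations of $x,y,z$ supply 24 of them. Each of these is induced by an element of $S_6$ preserving $L$. So we may assume that $g$ induces the identity on the plane:
$$g(x:y:z:u)=(x:y:z:\varepsilon u+n),$$
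where $\varepsilon\neq0$ and $n$ is a linear form in $x,y,z$.

We now have $F_{s',m'}(x,y,z,\varepsilon u+n)=\kappa F_{s,m}(x,y,z,u)$ for a constant $\kappa\ne0$. Compare the coefficients of the powers of $u$, using (4).

* The coefficient of $u^2$ gives $\varepsilon^2A_{s'}=\kappa A_s$. Hence $s'=s$ and $\kappa=\varepsilon^2$.
* The coefficient of $u$ gives $2nA_s=E_s(\varepsilon m-m')$. The irreducible quadratic form $A_s$ does not divide $E_s$, so $m'=\varepsilon m$ and $n=0$.
* The constant term now gives $D=\varepsilon^2D$, so $\varepsilon=\pm1$.

Thus $g$ is the restriction of $(x:y:z:u:v)\mapsto(x:y:z:\varepsilon u:\varepsilon v)$. This is the identity if $\varepsilon=1$, and the permutation $(12)(34)(56)$ if $\varepsilon=-1$.

### Part 3: rationality

By (6), $s$ and the coefficients of $m$ are regular functions on $U$. So (4) defines a morphism $U\to\mathcal M$, $H\mapsto X_H$. It is surjective by Theorem A, and its fibres are the $S_6$-orbits by part 2. Hence $\mathcal M$ is irreducible and $U/S_6\to\mathcal M$ is a bijective morphism. In characteristic zero such a morphism is birational.

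Finally, $U/S_6$ is a dense open subset of
$$\check{\mathbb P}^4/S_6=\operatorname{Proj}\mathbb C[e_2,\dots,e_6]=\mathbb P(2,3,4,5,6),$$
where the $e_i$ are the elementary symmetric functions of $h$. A weighted projective space is rational, so $\mathcal M$ is a rational fourfold. ∎

## 6. Degenerate projections cannot be avoided

The argument in [D, §6.2] starts, as the classical one does, from a branch sextic with 14 nodes. The following example shows that the sextic need not be of this kind, which is why Lemmas 1 and 2 use $\delta$-invariants.

Take $h=(1,1,1,1,-2,-2)$, that is, $s=1$ and $m=0$. By Theorem B(1), the surface
$$(2x^2+2y^2-z^2)\,u^2+D=0$$
is 15-nodal. Its branch sextic at $P=(0:0:0:1)$ is $-4A_1D$, a conic together with four of its tangents. This curve has six nodes and four tacnodes. At each tacnode the equation $u^2\,dA_1+dD=0$ has two solutions. So four lines through $P$ each contain two further nodes of the surface.

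The stabilizer $S_4\times S_2$ of $h$ has two orbits on the 15 nodes, of sizes 3 and 12, and $P$ lies in the smaller one. The nine nodes on our four lines therefore include members of both orbits. Hence every node is collinear with two others. By Lemma 1(c), the branch sextic has a point with $\delta\ge2$ for every choice of the centre of projection.
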